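\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cE{{\mathcal E}}

\begin{document}

\title{Ekpyrotic Cosmology with a Gravitational Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a non-singular ekpyrotic cosmology whose density perturbations are nearly scale-invariant, although the background is an attractor and no coupling is matched to the potential. The second field of the entropic mechanism is replaced by the clock that labels the preferred slices of Ho\v{r}ava gravity. Its vacuum spectrum is flat, and slow contraction barely distorts it. The fluctuations are frozen by a coupling that grows as $(-\tau)^{-\gamma}$ in conformal time. For an exponential potential we find $n_s-1=2s(1-1/\gamma)$ for every $\gamma>1$, where $s$ is of the order of the fast-roll parameter and can be negative. In kinetically coupled models the corresponding result is $n_s-1=2(1-\gamma)$, which forces $\gamma$ to equal one within two percent. The spectrum stays nearly flat for steep potentials that are far from exponential. The clock is periodic, so the universe bounces for every initial reading, and we obtain the conversion to curvature perturbations in closed form. Local non-Gaussianity is typically of order one. There are no ghost or short-wavelength gradient instabilities, and we prove that the growth of scalar modes through the bounce is bounded uniformly in wavenumber.
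\end{abstract}

\section{Introduction}

A period of slow contraction smooths and flattens the universe~\cite{ek1,joel}. To compete with inflation it must also end in a bounce and leave behind nearly scale-invariant curvature perturbations. Buchbinder, Khoury and Ovrut~\cite{BKO} met both requirements in one four-dimensional effective theory, New Ekpyrotic Cosmology. A ghost condensate~\cite{ghost,CLNS} provides the bounce, and the entropy perturbation of two ekpyrotic fields provides the spectrum. See also~\cite{LMTS,CS}.

Both ingredients have since been revised. The original bounce amplifies unwanted modes~\cite{XS}, and the two-field trajectory is unstable~\cite{KW}, so that its initial conditions need a separate explanation~\cite{BKO2}. The instability disappears if the second field has no potential but a kinetic term that depends on the first~\cite{QGS,Li,FLM,ILS}. This mechanism is used in recent bouncing models~\cite{KG,Sengupta}. The most complete of these that we know, by An {\it et al.}~\cite{An1,An2}, is stable, subluminal, weakly coupled and consistent with the microwave background.

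In these models, however, scale invariance is put in by hand. The kinetic coupling must grow at the same rate as the potential to within about two percent. With a rate twice as large the spectral index is close to $-1$.

In this paper we remove this requirement. We take the second field to be the khronon $T$, whose level surfaces are the preferred slices of Ho\v{r}ava gravity~\cite{Horava,BPS}. Its action is second order in time but carries two extra spatial derivatives, so its fluctuations are scale-invariant already in flat space. An ekpyrotic universe is nearly flat space. All that is needed is to freeze the fluctuations once they are outside the horizon, and we find that the rate at which this is done hardly matters. The exponent of the freezing coupling can be varied from near its critical value to infinity, and the tilt remains of the order of the fast-roll parameter. The potential need not even be close to an exponential.

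We embed this mechanism in a complete cosmology. The contracting phase is an attractor, and its only memory is the reading of the clock. Since the couplings are periodic in $T$, any reading will do. It modulates the amount of expansion across the bounce, and this converts $\delta T$ into the curvature perturbation. The conversion can be solved to all orders in the amplitude. Finally, the stability condition of~\cite{BKO} cannot hold where $H=0$. We replace it by a condition that can, and prove a bound valid for all wavenumbers.

Several ingredients are borrowed. The closest earlier work is khronon inflation~\cite{khronon}, where Creminelli {\it et al.} found that the khronon has Minkowski mode functions and a flat spectrum in de Sitter space, and noted that its reparametrization symmetry must eventually be broken. Our bounce uses the coupling of a scalar to the expansion of a preferred frame, introduced in~\cite{DJ} and related to ghost condensation in~\cite{BS,IS}. The conversion is a form of modulation~\cite{DGZ,Battefeld}. Flat spectra without inflation have also been obtained from a cubic dispersion relation~\cite{Mukohyama}, from conformal symmetry~\cite{conformal}, and from dimension-zero scalars with four time derivatives~\cite{BT} (see~\cite{CH} for objections). To our knowledge, the use of the khronon as the source of ekpyrotic perturbations is new, as are the results on the tilt, the conversion and the bounce.

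There is a price. Unlike the model of~\cite{An1,An2}, ours has a preferred foliation, with the instantaneous interaction of Ho\v{r}ava gravity. We return to this and other limitations at the end.

In Sec.~\ref{review} we recall why existing entropic mechanisms are sensitive to their parameters. Section~\ref{model} gives the action, the background and the exact perturbation equations. In Sec.~\ref{spectrum} we derive the spectrum of the clock, first for exponential and then for general potentials. Section~\ref{convert} treats the conversion and Sec.~\ref{bounce} the stability of the bounce. Section~\ref{reheat} comments on reheating, and we conclude in Sec.~\ref{conclude}. We set the reduced Planck mass to one.

\section{Review of Entropic Mechanisms}\label{review}

A canonical scalar with $V=-V_0\exp(\sqrt{2/p}\,\phi)$ and $p<1/3$ drives the contraction
\be
a\propto(-t)^p\propto(-\tau)^r\,,\qquad r\equiv\frac{p}{1-p}\,,
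\ee
where $\tau$ is conformal time. This solution is an attractor~\cite{joel}, but its curvature perturbation is strongly blue.

With two such fields the entropy perturbation has a tachyonic mass squared close to $-2/t^2$, and its tilt is $n_s-1=4(\epsilon-\eta)$~\cite{BKO}. Here $\epsilon$ is small for a steep potential and $\eta$ measures the departure from an exponential. Both must be small. The tachyonic mass also acts on the homogeneous mode, which is the instability mentioned above.

The alternative is a field $\varphi$ with Lagrangian $-\frac12Z^2(\phi)(\partial\varphi)^2$. If $aZ\propto(-\tau)^{-\gamma}$, the canonical variable $aZ\delta\varphi$ has frequency squared $k^2-\gamma(\gamma+1)/\tau^2$, and
\be
n_s-1=2(1-\gamma)\,.
\label{old}
\ee
The value $\gamma=1$ corresponds to $Z^2\propto V$. The measured index, $n_s=0.965\pm0.004$~\cite{Planck}, requires $\gamma=1.018\pm0.002$.

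The reason for the sensitivity is the same in both cases. An ordinary scalar starts with a power spectrum proportional to $k^2$, and its later growth must cancel these two powers of $k$. We shall start instead from a field for which there is nothing to cancel.

\section{Ekpyrosis with a Clock}\label{model}

\subsection{The Action}

Let $T$ be a scalar with timelike gradient. Define $N=[-(\partial T)^2]^{-1/2}$ and the unit normal $u_\mu=-N\partial_\mu T$. The surfaces of constant $T$ have covariant derivative $D_i$, scalar curvature ${\cal R}$, expansion $K$ and shear $\sigma_{ij}$. We consider
\begin{align}
S=\int d^4x\sqrt{-g}\,\bigg\{&\frac12\sigma_{ij}\sigma^{ij}+\frac12{\cal R}+\frac{\alpha}{2}(D\ln N)^2-3\beta\Big(\frac K3-W\Big)^2\nonumber\\
&+\frac12\left(u^\mu\partial_\mu\phi-v\right)^2-\frac{c_\phi^2}{2}(D\phi)^2+\frac{m^2}{2}\Big(\frac1N-1\Big)^2\bigg\}\,.
\label{action}
\end{align}
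The constants obey $0<\alpha<1/2$, $\beta>1$ and $0<c_\phi\le1$. The functions $v(\phi)$ and $m(\phi)$ are positive, and $W=W(\phi,T)$.

The content of this action is familiar. Expanding the squares and integrating $v\,u^\mu\partial_\mu\phi$ by parts, we find a potential and a coupling to the expansion,
\be
{\cal L}\supset-V+\Big(2\beta W+\int v\,d\phi\Big)K\,,\qquad V=3\beta W^2-\frac12v^2\,.
\ee
The second term is a total derivative wherever $W$ depends only on $\phi$ and $v=-2\beta W_{,\phi}$. For $m=0$ we then have low-energy Ho\v{r}ava gravity coupled to an ordinary scalar of speed $c_\phi$. This theory is invariant under $T\to\tilde T(T)$, and general relativity corresponds to $\alpha=0$, $\beta=c_\phi=1$. The last term in~(\ref{action}) is the ghost condensate operator. It breaks the reparametrization symmetry and makes $T$ tick at the rate of proper time.

\subsection{Background Solution}

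Writing the action as a sum of squares solves the background equations for us. On a flat FLRW metric with homogeneous fields, the variation of every term vanishes if
\be
H=W(\phi,T)\,,\qquad\dot\phi=v(\phi)\,,\qquad\dot T=1\,.
\label{flow}
\ee
It is convenient to label field space by $t_\phi=\int d\phi/v$. We take
\be
W=H_0(t_\phi)+H_1(t_\phi)\cos\omega T\,,
\ee
where $H_1$ is smooth, even, and supported in $|t_\phi|<t_B$. There are three regions.

Region (a), $t_\phi\le-t_B$, is the ekpyrotic phase:
\be
H_0=\frac{p}{t_\phi}\,,\qquad v=\frac{\sqrt{2\beta p}}{|t_\phi|}\,,\qquad m=m_B\left(\frac{t_B}{|t_\phi|}\right)^{p+\gamma(1-p)}\,,
\label{rega}
\ee
with $0<p<1/3$. Here the coupling to $K$ drops out and $V=-V_0\exp(\sqrt{2/\beta p}\,\phi)$. We have parametrized $m$ so that $am\propto(-\tau)^{-\gamma}$, for comparison with~(\ref{old}). Our only assumption on the exponent is $\gamma>1$, which says that $m^2/V\to0$ in the far past.

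Region (c), $t_\phi\ge t_B$, is a kinetic-dominated expansion with $V=0$:
\be
H_0=\frac{1}{3t_\phi}\,,\qquad v=\frac{\sqrt{2\beta/3}}{t_\phi}\,,\qquad m=\frac{m_Bt_B}{t_\phi}\,.
\ee
In region (b), which lies in between, $H_0$, $v>0$ and $m>0$ are any smooth interpolations.

The solutions of~(\ref{flow}) are
\be
t_\phi=t\,,\qquad T=t+\frac\theta\omega\,,\qquad H=H_0(t)+H_1(t)\cos(\omega t+\theta)\,,
\label{family}
\ee
with $\theta$ an arbitrary phase. For every $\theta$ the universe contracts in region (a) and expands in region (c), with bounded curvature throughout. The scale factor is bounded away from zero for all real $t$, so timelike and null geodesics are complete.

This family is an attractor during ekpyrosis. In region (a) the general homogeneous solution of the clock equation, and its energy density, are
\be
\dot T=1+\frac{Q_0}{a^3m^2}\,,\qquad\rho_T=\frac{Q_0}{a^3}+\frac{Q_0^2}{2a^6m^2}\,,
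\ee
with $Q_0$ constant. Since $a^3m^2\propto(-\tau)^{r-2\gamma}$ grows, $\dot T$ is driven to one. Moreover $\rho_T$ grows more slowly than $a^{-6}$, while $H^2\propto a^{-2/p}$. The clock energy is therefore diluted along with curvature and anisotropy, and the single-field attractor~\cite{joel} takes over. The offset of $T$ survives, but it only selects $\theta$.

\subsection{Perturbation Equations}

We work in the gauge $T=t+\theta/\omega$ and write
\be
N=1+n\,,\qquad h_{ij}=a^2e^{2\psi}\delta_{ij}\,,\qquad\delta\phi=v\,\xi\,,\qquad\Sigma=-\partial_iN^i\,,
\ee
where $N^i$ is the shift. On slices of uniform $\phi$, the perturbation of the clock and the curvature perturbation are
\be
\delta T=-\xi\,,\qquad\zeta=\psi-H\xi\,.
\ee
We also define $q=k/a$ and
\be
B=vW_{,\phi}\,,\qquad C=W_{,T}\,,\qquad E=2B+c_\phi^2v^2\,,\qquad\mu=m^2+\alpha q^2\,,
\ee
so that $\dot H=B+C$.

Because the squares vanish on the background, we only need their linear variations. These are $K/3-W=Y+\Sigma/3$ with $Y=\dot\psi-Hn-B\xi$, and $u^\mu\partial_\mu\phi-v=v(\dot\xi-n)$. The shear gives $\sigma_{ij}\sigma^{ij}=2\Sigma^2/3$. Eliminating $\Sigma$ from $\Sigma^2/3-3\beta(Y+\Sigma/3)^2$ leaves $GY^2/2$, where
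\be
G\equiv\frac{6\beta}{\beta-1}>6\,.
\ee
Adding the expansion of ${\cal R}$, we obtain for each Fourier mode
\be
L_2=a^3\left\{\frac G2Y^2+\frac{v^2}{2}(\dot\xi-n)^2+\frac\mu2n^2+q^2(\psi^2+2n\psi)-\frac12c_\phi^2v^2q^2\xi^2\right\}.
\label{L2}
\ee
In terms of the momenta $P_\psi$ and $P_\xi$, the lapse equation reads
\be
a^3\mu\,n=Q\equiv HP_\psi+P_\xi-2ak^2\psi\,,
\label{Q}
\ee
and the Hamiltonian is
\be
{\cal H}_2=\frac{P_\psi^2}{2a^3G}+\frac{P_\xi^2}{2a^3v^2}+\frac{Q^2}{2a^3\mu}+B\xi P_\psi-ak^2\psi^2+\frac12ak^2c_\phi^2v^2\xi^2\,.
\label{H2}
\ee
Nothing is singular at $H=0$. Hamilton's equations are
\begin{align}
\dot\psi&=\frac{P_\psi}{a^3G}+B\xi+Hn\,,&\dot P_\psi&=2ak^2(\psi+n)\,,\nonumber\\
\dot\xi&=\frac{P_\xi}{a^3v^2}+n\,,&\dot P_\xi&=-BP_\psi-ak^2c_\phi^2v^2\xi\,,
\label{ham}
\end{align}
and they imply
\be
\dot Q=CP_\psi-ak^2E\xi-\frac{2q^2}{G}P_\psi\,.
\label{Qdot}
\ee

At short wavelengths $Q\approx-2ak^2\psi$ and $\mu\approx\alpha q^2$. The Hamiltonian then describes two oscillators of positive energy, with speeds $c_\phi$ and
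\be
c=\sqrt{\frac{2(2-\alpha)}{\alpha G}}\,.
\ee
We choose $\beta$ so that $c\le1$ is of order one, which makes $G$ of order $1/\alpha$. Gravitons have the Einstein quadratic action, and there are no vector modes. Hence at no time is there a ghost, a short-wavelength gradient instability or a superluminal speed of propagation.

For long wavelengths it is best to scale $k^2$ out of the momenta:
\be
P_\psi=2ak^2\chi\,,\qquad P_\xi=-2k^2U\,,\qquad Q=k^2J\,.
\ee
Then~(\ref{Q}) gives $a\psi=aH\chi-U-J/2$. With $\delta\equiv\xi-\chi$, and primes denoting $d/d\tau$, the system becomes
\begin{align}
\xi'&=\frac\lambda\alpha J-\frac{2k^2}{a^2v^2}U\,,&J'&=-a^2E\xi+2a^2C\chi-\frac{4k^2}{G}\chi\,,\label{xiJ}\\
\delta'&=\Big(1-\frac{2k^2}{a^2v^2}\Big)U+\frac J2\,,&U'&=-a^2B\delta+\frac12a^2E\xi\,.\label{dU}
\end{align}
The function $m$ appears only in the ratio
\be
\lambda\equiv\frac{\alpha q^2}{m^2+\alpha q^2}\,,
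\ee
which lies between zero and one. Substituting into the symplectic form shows that the canonical pairs are $(\chi,k^2J)$ and $(\delta,-2k^2U)$. Finally,
\be
\dot\zeta=-C\xi+2q^2\left(\frac\chi G+\frac{HU}{av^2}\right).
\label{zetadot}
\ee
All of these equations are exact at linear order.

\section{Generation of a Scale-Invariant $\delta T$}\label{spectrum}

During ekpyrosis $C=0$, $B=\dot H$ and $v^2=-2\beta\dot H$. Thus $E=2\kappa\alpha\dot H$, where
\be
\kappa\equiv\frac{1-\beta c_\phi^2}{\alpha}\,.
\ee
This is a ratio of two departures from Lorentz invariance, and we take it to be of order one. The background enters the clock equation through
\be
e\equiv\frac{a^2\tau^2E}{\alpha}=2\kappa\,a^2\tau^2\dot H\,.
\ee
On the scaling solution $e$ is constant. We assume $|e|<1/4$ and define $s<1/2$ by
\be
s(1-s)=e=-\frac{2\kappa p}{(1-p)^2}\,.
\label{s}
\ee
For a steep potential $s\approx-2\kappa p$ is small.

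Whereas modes cross the horizon at $k|\tau|\sim1$, the clock feels $m$ only at a time $\tau_f$ defined by
\be
\frac1\lambda=1+z\,,\qquad z=\frac{a^2m^2}{\alpha k^2}\equiv\left(\frac{\tau_f}{\tau}\right)^{2\gamma}.
\ee
Clearly $|\tau_f|\propto k^{-1/\gamma}$. If $\tau_B$ denotes the end of ekpyrosis, then
\be
(k|\tau_f|)^\gamma=\frac{m_Bt_B}{(1-p)\sqrt\alpha}\,(k|\tau_B|)^{\gamma-1}\,.
\label{tauf}
\ee
For $\gamma>1$, therefore, long modes have $k|\tau_f|\ll1$. They cross the horizon first and freeze much later, and we can treat the two events in turn.

\subsection{Horizon Crossing}\label{cross}

Set $\lambda=1$. On the scaling solution $a^2B$, $a^2E$ and $a^2v^2$ are all proportional to $1/\tau^2$. Written for $(\xi,\delta,J/k,U/k)$, equations~(\ref{xiJ}) and~(\ref{dU}) then involve only $k\tau$. By the canonical commutation relations, each of the two vacuum mode functions is $k^{-3/2}$ times a function of $k\tau$.

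Outside the horizon~(\ref{xiJ}) closes, and gives $\xi''+e\,\xi/\tau^2=0$. The dominant solution is $|\tau|^s$. The power spectrum $\cP=k^3|\xi_k|^2/2\pi^2$, summed over the two modes, is thus
\be
\cP_{\delta T}={\cal A}\left(\frac{ck|\tau|}{2}\right)^{2s},\qquad k|\tau_f|\ll k|\tau|\ll1\,.
\label{exit}
\ee
The constant ${\cal A}$ is nonzero, since the vacuum modes and their conjugates span all solutions. Note that we have not expanded in $\alpha$ or $p$.

The amplitude is easily found for small $\alpha$. Without their last terms, equations~(\ref{dU}) are those of single-field ekpyrosis, with $\delta$ the time delay and $U/a$ the Newtonian potential. After the canonical rescaling $\chi\to\chi/\sqrt\alpha$, $J\to\sqrt\alpha J$, every coupling between the two pairs is of order $\sqrt\alpha$. These couplings fall off at early times, where at most they rotate positive-frequency modes into each other and leave the vacuum unchanged. In the decoupling limit, $\alpha\to0$ at fixed $p$, $c$ and $\kappa$, we therefore have $\xi\approx\chi$ and
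\be
\xi'=\frac\lambda\alpha J\,,\qquad J'=-\alpha\left(c^2k^2+\frac{e}{\tau^2}\right)\xi\,.
\label{dec}
\ee
For $\lambda=1$ the momentum of $\xi$ is $\alpha k^2\xi'$, and the normalized solution is
\be
\xi_k=\frac{\sqrt{-\pi\tau}}{2\sqrt\alpha\,k}\,H^{(1)}_{1/2-s}(-ck\tau)\,.
\ee
The extra factor of $1/k$, relative to an ordinary scalar, is the origin of scale invariance. At small argument we recover~(\ref{exit}), with
\be
{\cal A}=\frac{\Gamma(\frac12-s)^2}{4\pi^3\alpha c}\,.
\label{amp}
\ee
The power in $\delta$ is of order $1/p$, so the relative correction to~(\ref{amp}) is of order $\alpha/p$.

\subsection{Freeze-Out and Spectral Tilt}\label{freeze}

We now restore $m$ and return to finite $\alpha$. Dropping the terms in~(\ref{xiJ}) with an explicit $k^2$, we obtain
\be
\left[(1+z)\,\xi'\right]'+\frac{s(1-s)}{\tau^2}\,\xi=0\,.
\ee
In terms of $\Theta=z\,d/dz$, $s_1=s/2\gamma$ and $s_2=(1-s)/2\gamma$, this is
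\be
\left[(\Theta+s_1)(\Theta+s_2)+z\,\Theta(\Theta+1+s_1+s_2)\right]\xi=0\,.
\ee
The solution that matches $|\tau|^s$ at small $z$ is hypergeometric,
\be
\xi\propto z^{-s_1}\,{}_2F_1\left(-s_1,\,1+s_2;\,1+s_2-s_1;\,-z\right).
\ee
As $z\to\infty$ the right-hand side tends to the constant
\be
{\cal T}=\frac{\Gamma(1+s_2-s_1)\,\Gamma(1+s_2+s_1)}{\Gamma(1+s_2)^2}=1+\cO(s^2)\,.
\ee
The clock perturbation thus freezes at
\be
\cP_{\delta T}={\cal A}\,{\cal T}^2\left(\frac{ck|\tau_f|}{2}\right)^{2s}.
\label{PT}
\ee

Let us check that the matching is under control. Outside the horizon, the source-free solutions of~(\ref{dU}) are $\delta\propto|\tau|^{-r}$ and $|\tau|^{1+r}$. Hence $\xi$, $\delta$, $\tau J$ and $\tau U$ are all bounded, up to logarithms, by $k^{-3/2}(k|\tau|)^{-\ell}$, where $\ell=\max(r,-s)<1/2$. The terms we dropped are then smaller than those we kept by $(k|\tau|)^{2-\ell-s}$. The subdominant solution of Sec.~\ref{cross} dies off as $(k|\tau|)^{1-2s}$ relative to the dominant one. If we match at $k|\tau|=\sqrt{k|\tau_f|}$, then $z$ is also small, and every error vanishes as a positive power of $k|\tau_f|$.

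Since $|\tau_f|\propto k^{-1/\gamma}$, equation~(\ref{PT}) gives our main result:
\be
\boxed{\;n_s-1=2s\left(1-\frac1\gamma\right)\;}
\label{ns}
\ee
This is exact in $\alpha$ and $p$ in the long-wavelength limit. It differs from~(\ref{old}) by the factor $-s/\gamma$. For every $\gamma>1$ the tilt lies between $0$ and $2s\approx-4\kappa p$. It is red when $\kappa>0$, that is, when $c_\phi^2<1/\beta$, even for a pure exponential potential.

For example, $\kappa=1/2$ gives $s=-r$. With $p=1/40$, the index is $0.974$ for $\gamma=2$, $0.966$ for $\gamma=3$, and $0.949$ as $\gamma\to\infty$. For the first two exponents~(\ref{old}) gives $n_s=-1$ and $-3$. The measured tilt still fixes one combination of parameters, as it does in inflation, but its smallness now follows from the steepness of the potential.

\subsection{General Potentials}

The exponential form of $V$ and $m$ was only a convenience. Suppose that $-H^2/\dot H$ varies in an arbitrary way between $p_1$ and $p_0<1/3$. We have $(1/aH)'=-1-\dot H/H^2\ge1/p_0-1$. Placing $\tau=0$ at the extrapolated crunch, we find $|aH\tau|\le p_0/(1-p_0)$, and therefore
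\be
|e(\tau)|\le\bar e\equiv\frac{2|\kappa|\,p_0^2}{p_1(1-p_0)^2}\,.
\ee
No condition is placed on the rate of variation, so the parameter $\eta$ of~\cite{BKO} can be large.

We work in the decoupling limit~(\ref{dec}) and take $\bar e\le1/8$. Let $x=ck|\tau|$, and consider a mode for which $m$ is negligible until $x_1=\sqrt{\bar e}$. After that $m$ is arbitrary. We claim that at the end of ekpyrosis, $x=x_e<x_1$,
\be
\left|\ln\left(4\pi^2\alpha c\,\cP_{\delta T}\right)\right|\le4\bar e\,\ln\frac{1}{x_e}+\sqrt{\bar e}+6\bar e\,.
\label{general}
\ee
Thus the spectrum is confined between two power laws with tilts $\pm4\bar e$.

To prove this, set $y=-J/\alpha ck$, so that $d\xi/dx=\lambda y$ and $dy/dx=-(1+e/x^2)\xi$. For $x\ge x_1$ write
\be
\xi=\frac{b_+e^{ix}+b_-e^{-ix}}{\sqrt{2\alpha ck^3}}\,,\qquad y=i\,\frac{b_+e^{ix}-b_-e^{-ix}}{\sqrt{2\alpha ck^3}}\,,
\ee
with $b_+=1$ and $b_-=0$ at infinity. Then $|b_+|^2-|b_-|^2=1$, and the rate of change of $|b_\pm|$ is at most $\bar e\,|b_\mp|/2x^2$. Hence $|b_+|+|b_-|\le\exp(\sqrt{\bar e}/2)$ at $x_1$. It follows that, for any real $\rho$, the quantity $2\alpha ck^3|\xi-\rho y|^2$ equals $1+\rho^2$ there, up to a factor between $\exp(-\sqrt{\bar e})$ and $\exp(\sqrt{\bar e})$.

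For $x\le x_1$, let $(\xi_*,y_*)$ be the real solution equal to $(0,1)$ at $x_e$, and define $R=\xi_*/xy_*$. Conservation of the Wronskian $\xi y_*-y\xi_*$ gives
\be
\xi(x_e)=y_*\,(\xi-xR\,y)\big|_{x_1}\,,
\ee
while the equations of motion give
\be
x\frac{dR}{dx}=\lambda-R+(x^2+e)R^2\,,\qquad x\frac{d\ln y_*}{dx}=-(x^2+e)R\,.
\ee
Since $0\le\lambda\le1$ and $|x^2+e|\le1/4$, the derivative of $R$ is non-negative at $R=0$ and non-positive at $R=2$. So $0\le R\le2$, and $|\ln y_*(x_1)|\le2\bar e\ln(x_1/x_e)+\bar e$. Taking $\rho=x_1R$, for which $\rho^2\le4\bar e$, we arrive at~(\ref{general}).

To summarize, the clock has a nearly flat spectrum whenever the contraction is slow and $m$ is unimportant at horizon crossing. Both conditions are inequalities. Neither relates the form of one function in the action to that of another.

\section{Converting the Clock Perturbation to the Adiabatic Mode}\label{convert}

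During ekpyrosis $C=0$, and by~(\ref{zetadot}) $\zeta$ stays at the value it had near horizon crossing, $\zeta\sim\xi/|t_k|$. This is the usual blue contribution. It is smaller than the one we are about to find by a factor of order $t_B/|t_k|$, and we neglect it.

In region (b), $m$ is bounded away from zero, so $\lambda=\cO(k^2)$ and $\xi$ is constant. Equation~(\ref{zetadot}) integrates to
\be
\zeta=-\xi\int C\,dt=-A\,\omega\sin\theta\;\delta T\,,\qquad A\equiv\int H_1(t)\cos\omega t\,dt\,.
\label{lin}
\ee
By the bounds of Sec.~\ref{freeze}, the relative corrections vanish at least as fast as $k$. In region (c) we again have $C=0$, and $\zeta$ is conserved outside the horizon. Hence
\be
\cP_\zeta=A^2\omega^2\sin^2\theta\;\cP_{\delta T}\,,
\ee
with the tilt~(\ref{ns}).

We can do better than linear theory. At leading order in gradients each patch of the universe follows a homogeneous solution~\cite{SB}, which by the end of ekpyrosis is a member of the family~(\ref{family}). All canonical momenta vanish on this family, so the momentum constraint is satisfied for any choice of the local phase $\theta+\omega\,\delta T(\vec x)$. The expansion between two slices of uniform $\phi$, one on each side of region (b), is $\int H_0\,dt$ plus $A$ times the cosine of that phase. Therefore, to all orders in $\delta T$,
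\be
\zeta(\vec x)=A\left[\cos\left(\theta+\omega\,\delta T(\vec x)\right)-\cos\theta\right].
\label{exact}
\ee
In region (c), $H$, $\dot\phi$ and $\dot T$ are all uniform on slices of uniform $\phi$, and the action no longer depends on the value of $T$. The perturbation is purely adiabatic.

The field $\delta T$ is itself very nearly Gaussian. By power counting, its interactions up to freeze-out are governed by $\xi/|t|$, and afterwards it is conserved. Their effect is thus smaller than the nonlinearity in~(\ref{exact}) by about $t_B/|t_f|$, which is exponentially small for observable modes. Expanding~(\ref{exact}) in the usual way~\cite{LR}, we find
\be
f_{\rm NL}=-\frac{5\cos\theta}{6A\sin^2\theta}\,,\qquad g_{\rm NL}=-\frac{25}{54A^2\sin^2\theta}\,.
\ee
The observed value is $f_{\rm NL}=-0.9\pm5.1$~\cite{PlanckNG}. For $A=1$, we have $|f_{\rm NL}|\le5$ whenever $|\cos\theta|\le0.92$, which covers 74\% of all phases. No synchronization of the clock with the ekpyrotic field is required.

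As in other ekpyrotic models, the tensor spectrum is blue, with $n_T=2/(1-p)$, and is negligible on large scales.

\section{Stability of the Bounce}\label{bounce}

We have seen that very short modes are healthy and that very long modes follow the background. The Hamiltonian~(\ref{H2}) is not positive in between, and this is where the gradient and Jeans instabilities of the ghost condensate reside. The concern is that their rate could diverge as $\alpha\to0$.

In our notation the Jeans rate is of order $m/\sqrt G$. The condition of~\cite{BKO,CLNS} asks that it lie between $|\dot H/H|$ and $|H|$, which is impossible at the bounce. We now show that it is enough to have
\be
\frac{m^2}{G}\sim\frac{1}{t_B^2}
\label{cond}
\ee
throughout region (b).

\subsection{A Uniform Bound}

Measure time in units of $t_B$ and set $a=1$ at the start of region (b). Assume that in this region $a$, $v$, $c_\phi$, $m^2/G$ and their inverses, as well as $|H|$, $|B|$, $|C|$, $|\dot B|$, $|\dot v|$ and $|\dot m/m|$, are bounded by a number $L$. Below, $\lesssim$ denotes an inequality with a constant depending only on $L$. In particular $\mu\ge m^2\gtrsim G>6$. Define
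\be
\|X\|^2=(1+k^2)(\psi^2+\xi^2)+P_\xi^2+\left(\frac1G+\frac{1}{1+k^2}\right)P_\psi^2+\frac{Q^2}{\mu}\,,
\ee
which at large $k$ is equivalent to the energy of the mode. We will prove that
\be
\|X(t)\|\lesssim\|X(-t_B)\|\,,\qquad|t|\le t_B\,,
\label{bound}
\ee
for every solution, every $k$, and all allowed $\alpha$ and $\beta$.

Fix $k_0\ge1$, to be chosen in terms of $L$. For $k\le k_0$ the norm is equivalent to the Euclidean norm of $(\psi,\xi,P_\psi,P_\xi)$. The coefficients in~(\ref{ham}) are bounded, so~(\ref{bound}) follows from Gronwall's inequality.

For $k\ge k_0$ we use the modified energy
\be
\cE={\cal H}_2+\frac{\Lambda}{k^2}\left(P_\psi^2+\frac{m^2Q^2}{\mu}\right).
\ee
Two terms in ${\cal H}_2$ can be negative. Using~(\ref{Q}) and the definition of $\mu$, they obey
\begin{align}
|B\xi P_\psi|&\le\frac14ak^2c_\phi^2v^2\xi^2+\frac{B^2P_\psi^2}{ak^2c_\phi^2v^2}\,,\nonumber\\
ak^2\psi^2&\le\frac{H^2P_\psi^2+P_\xi^2}{ak^2}+\frac{\alpha Q^2}{2a^3\mu}+\frac{m^2Q^2}{2ak^2\mu}\,.
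\end{align}
Since $\alpha<1/2$, the term containing $\alpha$ uses up at most half of $Q^2/2a^3\mu$. The term in $P_\xi^2$ is absorbed by taking $k_0$ large, and the remaining momentum terms by taking $\Lambda$ large. Both choices depend only on $L$. It follows that
\be
\|X\|^2\lesssim\cE\lesssim\|X\|^2\,,\qquad\frac{Q^2}{k^2}\lesssim\cE\,.
\ee

It remains to show that $|\dot\cE|\lesssim\cE$. Along a solution, $d{\cal H}_2/dt=\partial_t{\cal H}_2$. The positive coefficients in $\cE$ have bounded logarithmic derivatives, and $|\dot B\xi P_\psi|\lesssim|k\xi|\,|P_\psi/k|\lesssim\cE$. The only other contribution to $\partial_t{\cal H}_2$ is $Q\,\partial_tQ/a^3\mu$, where
\be
\partial_tQ=(\dot H-H^2)P_\psi-HP_\xi+HQ\,.
\ee
The last two terms are harmless because $\mu\gtrsim1$. For the first,
\be
\frac{|QP_\psi|}{\mu}=\sqrt{\frac G\mu}\;\frac{|Q|}{\sqrt\mu}\,\frac{|P_\psi|}{\sqrt G}\lesssim\cE\,,
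\label{lower}
\ee
by the lower bound on $m^2/G$. For the terms proportional to $\Lambda$, equations~(\ref{ham}) and~(\ref{Qdot}) give
\begin{align}
\frac{P_\psi\dot P_\psi}{k^2}&=2aP_\psi\psi+\frac{2QP_\psi}{a^2\mu}\,,\nonumber\\
\frac{m^2Q\dot Q}{\mu k^2}&=\frac{m^2}{\mu}\left(\frac{CQP_\psi}{k^2}-aEQ\xi\right)-\frac{2m^2QP_\psi}{a^2\mu G}\,.
\end{align}
The first line is controlled by $|P_\psi/k|\,|k\psi|$ and~(\ref{lower}). The bracket in the second is controlled by products of $Q/k$ with $P_\psi/k$ and $k\xi$. For the final term,
\be
\frac{m^2|QP_\psi|}{\mu G}\le\frac{m}{\sqrt G}\;\frac{|Q|}{\sqrt\mu}\,\frac{|P_\psi|}{\sqrt G}\lesssim\cE\,,
\ee
by the upper bound on $m^2/G$. Thus $|\dot\cE|\lesssim\cE$, and integrating over region (b) proves~(\ref{bound}).

\subsection{Consistency Relations}

The statements in this subsection are estimates. We have not evaluated the constant in~(\ref{bound}), but a local analysis shows where the growth occurs. For $qt_B\gg1$, eliminate the fast oscillation of $\phi$ by setting $\dot P_\xi\approx0$, and treat the coefficients as constant. The remaining mode has frequency
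\be
\Omega^2\approx\left(\frac{2q^2}{\mu}-1\right)\left(\frac{2q^2}{G}-\Delta\right),\qquad\Delta=\dot H+\frac{2B^2}{c_\phi^2v^2}\,.
\ee
Growth is confined to the band between the two zeros. Its rate is of order $1/t_B$ when $\Delta$ and $m^2/G$ are of order $1/t_B^2$, and for $\Delta>0$ the band closes at $m^2\approx G\Delta$.

Next consider weak coupling. Low-energy Ho\v{r}ava gravity is valid below the scale $\sqrt\alpha$~\cite{BPS,IS}. The last term in~(\ref{action}) adds a vertex $m^2\dot{\delta T}(\partial\,\delta T)^2$. For vacuum fluctuations, $\delta T^2\sim q^3/\mu\Omega$, its size relative to the quadratic action is $m^2q^{1/2}(\alpha\mu)^{-3/4}$. This peaks at $\alpha q^2\sim m^2$, where it is of order $m/\alpha$. Together with~(\ref{cond}), we need
\be
t_B\gg\alpha^{-3/2}\,.
\ee

As an example, take $\alpha=10^{-2}$, $c=1$, $\kappa=1/2$, $p=1/40$, $\gamma=3$ and $A=\omega t_B=1$, so that $n_s=0.966$. For a mode with $k|\tau_B|=e^{-50}$, equations~(\ref{tauf}) and~(\ref{PT}) give $\cP_{\delta T}\approx12$, up to corrections of order $\alpha/p$. The observed amplitude $\cP_\zeta=2.1\times10^{-9}$ then requires $\omega|\sin\theta|\approx1.3\times10^{-5}$. For a typical phase $m_B/\alpha\approx0.03$, and the bounce takes place about four orders of magnitude below the cutoff. For these values of $\alpha$ and $k|\tau_B|$, the long-wavelength condition $k|\tau_f|\ll1$ holds for all $\gamma\gtrsim1.3$.

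\section{Discussion of Reheating}\label{reheat}

The universe leaves region (b) dominated by the kinetic energy of $\phi$. Any radiation produced at that stage redshifts more slowly than $\phi$ and eventually takes over. Since the perturbation is adiabatic, it passes to the radiation unchanged, provided the couplings responsible do not depend on $T$.

Present-day tests of gravity require $\alpha$ to be far smaller than in our example; see~\cite{IS} for a summary. The Lorentz-violating couplings must therefore decrease after the bounce. If $\alpha$, $\beta$ and $c_\phi$ are allowed to depend on $\phi$ in region (c), the action is still a sum of squares. Equations~(\ref{family}), (\ref{L2}), (\ref{zetadot}) and~(\ref{exact}) are then unaffected, so the couplings can be lowered without changing the background or the large-scale $\zeta$. We have not followed sub-horizon modes through this stage, nor constructed the couplings to matter.

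\section{Conclusion}\label{conclude}

We have constructed a bouncing ekpyrotic cosmology in which the seeds of structure are vacuum fluctuations of a gravitational clock. The scenario of~\cite{BKO} obtains a flat spectrum from an unstable trajectory on a nearly exponential potential, and its successors obtain it from a kinetic coupling matched to the potential. Neither is needed here. The background is an attractor, the tilt~(\ref{ns}) is of order $p$ for every $\gamma>1$, and the spectrum remains nearly flat for general steep potentials. The conversion to $\zeta$ is known to all orders, and the linear growth of perturbations through the bounce is bounded uniformly in $k$ and $\alpha$.

The model has limitations. It relies on a preferred foliation, and although no mode propagates faster than light, the lapse obeys an elliptic equation. The sum-of-squares form of the action is a choice of couplings. It plays no part in making the spectrum flat, but it is what prevents the bounce from leaving energy in the clock, and we know of no symmetry that enforces it. Our stability results are linear, and weak coupling has only been checked by power counting. An ultraviolet completion and a detailed model of the late universe remain to be found.

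The predictions are a tilt that is red for $c_\phi^2<1/\beta$, local non-Gaussianity that is typically of order one with $g_{\rm NL}<0$, and no primordial gravitational waves on large scales.

\end{document}
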